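# Boolean Abstractions for Realizability in the Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the realizability of ω-regular specifications by systems that may revise their outputs, provided that every output letter eventually settles. Such systems compute exactly the functions of Baire class one. Uniformization by continuous functions is known to be decidable, and a uniformizer of Baire class two always exists. We settle the levels in between. Our approach (1) replaces each finite input by its *reaction*, the set of effects that the system can achieve on it, and (2) lets the environment play only reactions that respect its earlier promises about the future. The resulting finite game is won by the system if and only if a uniformizer of Baire class one exists, and in that case an MSO-definable one can be constructed. Plays of the game have polynomial length, and the problem is PSPACE-complete for deterministic parity automata. We also prove that uniformization by piecewise continuous functions is EXPTIME-complete. Together with the known cases, this decides uniformization at every finite level of the Borel hierarchy of functions. The decidability results carry over to LTL modulo any theory with a decidable ∃\*∀\* fragment.

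## 1 Introduction

Church's problem starts from a relation $R$ between infinite input and output words. It asks for a *uniformizer*: a function that maps each input in the domain of $R$ to a related output. The answer depends on how much of the input the function may consult.

For ω-regular relations, Büchi and Landweber [3] decided the case in which each output letter is produced without lookahead. Hosch and Landweber [9] decided bounded lookahead. Holtmann, Kaiser and Thomas [8] decided arbitrary finite lookahead, that is, uniformization by continuous functions. This problem is EXPTIME-complete [13], also for relations with a partial domain [7]. At the other extreme, every ω-regular relation has an MSO-definable uniformizer [17], and every such function is of Baire class two.

The level between these two extremes, Baire class one, has a simple operational meaning. The system publishes a tentative output and corrects it as more input arrives, and each letter may be corrected only finitely often. Cagnard and Simonnet [4] studied when a given ω-rational *function* belongs to this class. That does not solve the synthesis problem, because a relation can have uncountably many uniformizers, of different classes. We know of no earlier decision procedure for relations.

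**Example 1.** Let the input $\alpha$ range over $\{a,b\}^\omega$ and the output $\beta$ over $\{0,1\}^\omega$. Consider the following specifications:

- $R_1$: $\beta(0)=1$ iff $\alpha$ contains a $b$.
- $R_2$: for all $n$, $\beta(n)=1$ iff $\alpha$ has a $b$ at some position $\ge n$.
- $R_3$: $\beta(0)=1$ iff $\alpha$ contains infinitely many $b$.

None has a continuous uniformizer. For $R_1$, one revision suffices. For $R_2$, the system writes 1 up to the last $b$ seen and 0 afterwards. It may revise infinitely often, but each letter changes at most once. For $R_3$, the environment can make every system that is right on the inputs $xa^\omega$ and $xb^\omega$ change $\beta(0)$ forever. ∎

A revising system has infinitely many moves, since it can rewrite any part of its past. We remove this infinity with the *Boolean abstraction* method of Rodríguez and Sánchez [16]. They identify an environment move with the set of responses it leaves to the system, call this set a reaction, compute which reactions are valid, and play a finite game on them.

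We apply this method to moves that are arbitrarily long input words. The new ingredient is a constraint on which reactions may follow one another. A revising system can learn, in the limit, whether the remaining input stays in a given closed set. We therefore make each environment move carry a *promise* of this kind. Later moves must respect it, and a promise can be strengthened only polynomially many times.

Our contributions are: (1) a finite game that characterizes Baire class one uniformization and yields MSO-definable solutions; (2) a polynomial-space algorithm with a matching lower bound; (3) the exact complexity of uniformization with finitely many revisions in total; and (4) the extension to specifications modulo theories. For deterministic parity automata, the complete picture is as follows.

| Revisions allowed | Class of functions | Existence of a uniformizer |
|---|---|---|
| none | continuous, $\Lambda_{1,1}$ | EXPTIME-complete [7,13] |
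| finitely many in total | piecewise continuous, $\Lambda_{2,2}$ | EXPTIME-complete (Thm. 3) |
| finitely many per letter | Baire class one, $\Lambda_{1,2}$ | PSPACE-complete (Thm. 2) |
| – | $\Lambda_{i,j}$ with $j\ge3$ | always (Prop. 1) |

## 2 Preliminaries

We write $\alpha|n$ for the prefix of length $n$ of a word $\alpha$, and $\alpha[s,t)$ for its factor on the positions $s,\dots,t-1$. Sets of infinite words carry the usual product topology.

A *specification* is a relation $R\subseteq\Sigma^\omega\times\Gamma^\omega$ over finite alphabets. It is given by a complete deterministic parity automaton over $\Sigma\times\Gamma$, with states $Q$, initial state $q_0$, and priorities in $\{0,\dots,d-1\}$ on its transitions. We may assume that $d$ is linear in the size of the automaton. A run is accepting if the largest priority seen infinitely often is even.

Let $D=\{\alpha \mid \exists\beta.\,(\alpha,\beta)\in R\}$ be the domain of $R$. A *uniformizer* is a function $\varphi:D\to\Gamma^\omega$ with $(\alpha,\varphi(\alpha))\in R$ for all $\alpha\in D$.

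For $1\le i\le j$, the class $\Lambda_{i,j}$ consists of the functions under which the preimage of every $\mathbf\Sigma^0_i$ set is $\mathbf\Sigma^0_j$ in $D$. Thus $\Lambda_{1,1}$ is continuity, and $\Lambda_{1,j+1}$ is Baire class $j$ [12].

A function is *piecewise continuous* if $D$ is covered by countably many closed sets $C$ such that the function is continuous on each $C\cap D$. Since $D$ is Borel, the Jayne–Rogers theorem [10] says that these are exactly the functions in $\Lambda_{2,2}$. They are also the functions produced with finitely many revisions in total [1].

A *guesser* for $\varphi$ is a map $g:\Sigma^*\to\Gamma^*$ such that, for all $\alpha\in D$ and all $n$, the word $g(\alpha|t)$ starts with $\varphi(\alpha)|n$ for all sufficiently large $t$. It is well known that $\varphi$ is of Baire class one iff it has a guesser (see [5]). We recall the argument.

- Given a guesser, the condition "$g(\alpha|t)$ starts with $v$ for all large $t$" is $\mathbf\Sigma^0_2$.
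- Conversely, for each $n$, cover $D$ by a sequence of closed sets $C$ such that $\varphi(\cdot)(n)$ is constant on $C\cap D$. Guess according to the first set that still contains an extension of the input read.

We use two standard facts about a finite monoid $M$ [15].

- **(F1)** If $r:\Sigma^*\to M$ is a morphism, every infinite word has a factorization $wu_1u_2\cdots$ into nonempty words such that all $r(u_i)$ equal one idempotent $e$, and $r(w)e=r(w)$. This follows from Ramsey's theorem.
- **(F2)** If $m\in Mf$ and $f\in MmM$, then $f\in Mm$.

We write $m\le_J m'$ if $m\in Mm'M$. We write $m<_J m'$ if in addition $m'\not\le_J m$.

## 3 Boolean Abstraction

We transform $R$ into a finite game $\mathcal G$ that the system wins iff $R$ has a uniformizer of Baire class one. The moves of the environment are reactions, and the moves of the system are states of the automaton.

### 3.1 Notation

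**Definition 1 (Choice and reaction).** A *choice* is a triple $(p,c,q)\in Q\times\{0,\dots,d-1\}\times Q$, and a *reaction* is a set of choices.

The reaction $r(u)$ of a word $u\in\Sigma^+$ contains $(p,c,q)$ iff there is $v\in\Gamma^{|u|}$ such that the run on $(u,v)$ from $p$ ends in $q$ and has largest priority $c$. A reaction is *valid* if it equals $r(u)$ for some $u\in\Sigma^+$.

Reactions are composed by

$$mm'=\{(p,\max(c,c'),q') \mid (p,c,q)\in m,\ (q,c',q')\in m'\},$$

so that $r(uu')=r(u)r(u')$. Let $M$ be the monoid of valid reactions, with an identity $1=r(\varepsilon)$ adjoined. From now on, *idempotent* means an idempotent valid reaction.

For $X\subseteq Q$, let $Xm$ be the set of all $q$ such that $(p,c,q)\in m$ for some $p\in X$ and some $c$. We write $pm$ for $\{p\}m$. For an idempotent $e$, define

$$E_e=\{u\in\Sigma^+\mid r(u)=e\},\qquad \mathrm{Acc}(e)=\{p\mid (p,c,p)\in e\text{ for some even }c\}.$$

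Note that $E_eE_e\subseteq E_e$. The first lemma is Büchi's lasso argument [2].

**Lemma 1.** Let $r(w)e=r(w)$, and let $\alpha=wu_1u_2\cdots$ with all $u_i\in E_e$.

(a) If $(\alpha,\beta)\in R$, then the run on $(\alpha,\beta)$ is in $\mathrm{Acc}(e)$ at the end of some $u_i$.

(b) $\alpha\in D$ iff $q_0r(w)\cap\mathrm{Acc}(e)\neq\emptyset$.

*Proof.* Some state $p$ occurs at the end of infinitely many $u_i$. Choose two such occurrences so that the largest priority between them is the largest recurring priority $c$, which is even. The input between them has reaction $e$, so $(p,c,p)\in e$. This proves (a).

The state $p$ belongs to $q_0r(w)e=q_0r(w)$, which gives one direction of (b). For the other, choose an output that leads to a state $p\in\mathrm{Acc}(e)$ on $w$, and realize a choice $(p,c,p)$ with $c$ even on every $u_i$. ∎

**Definition 2 (Promise).** The *promise* of an idempotent $e$ is the closed set

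$$K_e=\{\gamma\in\Sigma^\omega \mid \text{every finite prefix of }\gamma\text{ is a prefix of a word in }E_e\}.$$

We have $E_e^\omega\subseteq K_e$ and $E_eK_e\subseteq K_e$. A finite word $x$ is a prefix of a word in $E_e$ iff $e\in r(x)M$.

**Definition 3 (Step).** A *step from* an idempotent $e$ is a pair $(m,f)$, where $f$ is an idempotent and $m$ is a valid reaction such that

$$m=emf\qquad\text{and}\qquad e\in mM .$$

These conditions imply $e\le_J f$. The step is *rising* if $e<_J f$, and *flat* otherwise.

A step describes an input that keeps the promise of $e$ and then makes the promise of $f$. The new promise implies the old one.

**Lemma 2.** If $(m,f)$ is a step from $e$ and $r(u)=m$, then $uK_f\subseteq K_e$.

*Proof.* Let $x$ be a prefix of a word in $K_f$. Then $x$ extends to a word of reaction $f$, so $ux$ extends to a word of reaction $mf=m$. That word extends to one of reaction $e$, because $e\in mM$. ∎

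### 3.2 The Abstract Game

A position of $\mathcal G$ is a triple $(e,X,Y)$ with $e$ an idempotent and $X,Y\subseteq Q$. Intuitively, $Y$ holds the states that some output can reach on the input so far, and $X$ holds those compatible with the commitments of the system. The position is *live* if $Y\cap\mathrm{Acc}(e)\ne\emptyset$.

The environment opens by picking an idempotent $e$ and a valid reaction $m$ with $me=m$. The first position is $(e,q_0m,q_0m)$. A round from $(e,X,Y)$ has two parts.

1. If the position is live, the system picks $p\in X\cap\mathrm{Acc}(e)$, and $X$ is replaced by $\{p\}$. If there is no such $p$, the system loses. At other positions the system does nothing.
2. The environment picks a rising step $(m,f)$ from $e$, and the play moves to $(f,Xm,Ym)$. If there is no rising step, the system wins.

Every play is finite, because the idempotents strictly increase in $<_J$. We write $\mathrm{Good}(e,X,Y)$ if the system wins from the first part of a round, and $\mathrm{Safe}(e,X,Y)$ if it wins from the second. Thus:

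- $\mathrm{Safe}(e,X,Y)$ holds iff $\mathrm{Good}(f,Xm,Ym)$ holds for every rising step $(m,f)$ from $e$.
- At a live position, $\mathrm{Good}(e,X,Y)$ holds iff $\mathrm{Safe}(e,\{p\},Y)$ holds for some $p\in X\cap\mathrm{Acc}(e)$.
- At any other position, $\mathrm{Good}$ and $\mathrm{Safe}$ agree.

Every step from $e$ satisfies $m=em$, and hence

$$\mathrm{Safe}(e,X,Y)\iff \mathrm{Safe}(e,Xe,Y). \tag{1}$$

**Example 2.** An automaton for $R_3$ moves from $q_0$ to $I$ on output 1 and to $F$ on output 0, with priority 0, and then stays there. In $I$, the inputs $b$ and $a$ have priorities 2 and 1. In $F$, they have priorities 1 and 0. The reactions

$$e=r(bb)=\{(q_0,2,I),(q_0,1,F),(I,2,I),(F,1,F)\},$$
$$f=r(aa)=\{(q_0,1,I),(q_0,0,F),(I,1,I),(F,0,F)\}$$

are idempotents, with $\mathrm{Acc}(e)=\{I\}$, $\mathrm{Acc}(f)=\{F\}$ and $ef=e<_Jf$.

The environment opens with $m=e$, and the system has to pick $I$. The environment then plays the rising step $(e,f)$. The position $(f,\{I\},\{I,F\})$ is live, and the system has no move. ∎

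### 3.3 From Local Simulation to Equi-Realizability

The game omits flat steps, although a real input may perform infinitely many of them. The next lemma shows that the system can follow a flat step without losing any option.

**Lemma 3.** Let $(m,f)$ be a flat step from $e$.

(a) If $(p,c,p)\in e$, there is a state $p'$ with $(p,c,p')\in m$, $(p',c,p')\in f$ and $p'f=pm$.

(b) If $Y=Ye$, then $Y$ meets $\mathrm{Acc}(e)$ iff $Ym$ meets $\mathrm{Acc}(f)$.

(c) $\mathrm{Safe}(e,X,Y)$ implies $\mathrm{Safe}(f,Xm,Ym)$.

*Proof.* Write $e=ma$ with $a\in M$. We have $m\in Mf$ and $f\le_J e\le_J m$. By (F2), $f=bm$ for some $b\in M$. Put $\bar m=fae$. Then

$$m\bar m=mae=e,\qquad \bar m m=fam=bmam=bem=bm=f .$$

(a) Since $e=m\bar m$, there are $(p,c_1,p')\in m$ and $(p',c_2,p)\in\bar m$ with $\max(c_1,c_2)=c$. Hence $(p',c,p')\in\bar mm=f$. Composing $(p,c,p)\in e$ with $(p,c_1,p')\in m$ gives $(p,c,p')\in em=m$. Finally, $p'f\subseteq pmf=pm$ and $pm\subseteq p'\bar mm=p'f$.

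(b) One direction follows from (a). For the other, apply (a) to the flat step $(\bar m,e)$ from $f$, and use $Ym\bar m=Y$.

(c) Let $(m',h)$ be a rising step from $f$. Then $mm'=emm'h$. Also $m=mf\in mm'M$, so $e\in mm'M$. Since $e\le_J f<_Jh$, the pair $(mm',h)$ is a rising step from $e$. Therefore $\mathrm{Good}(h,Xmm',Ymm')$ holds. ∎

We first simulate the abstract game by a revising system.

**Lemma 4.** If the system wins $\mathcal G$, then one can construct a uniformizer of $R$ that is MSO-definable and has a computable guesser.

*Proof.* We cut the input into blocks that form a sequence of steps, and we answer these blocks with a winning strategy.

*Cutting the input.* A *window* of $\alpha$ is a triple $s<t<s'$ such that, for some idempotent $e$,

$$r(\alpha[s,t))=r(\alpha[t,s'))=e\qquad\text{and}\qquad\alpha[t,\infty)\in K_e .$$

By (F1), every $\alpha$ has windows with arbitrarily large $s$. Order triples by $s'$, then by $t$, then by $s$. Each triple has finitely many predecessors in this order.

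Put $t_0=s'_0=0$. For $k\ge1$, let $(s_k,t_k,s'_k)$ be the least window with $s_k\ge s'_{k-1}$, and let $e_k$ be its idempotent. Define

$$m_k=r(\alpha[t_{k-1},t_k)),\qquad Y_k=q_0m_1\cdots m_k .$$

We have $m_1e_1=m_1$. For $k\ge2$, the block $\alpha[t_{k-1},t_k)$ begins with a word of $E_{e_{k-1}}$ and ends with a word of $E_{e_k}$. It is also a prefix of a word of $K_{e_{k-1}}$. Hence $(m_k,e_k)$ is a step from $e_{k-1}$.

Call $k$ *opening* if $k=1$ or this step is rising. Only finitely many $k$ are opening. Call $k$ *live* if $Y_k$ meets $\mathrm{Acc}(e_k)$.

*Producing the output.* After stage $k$, we have fixed an output prefix of length at most $t_k$. Let $X_k$ be the set of states reachable on $\alpha|t_k$ by outputs that extend this prefix, and let $X_0=\{q_0\}$. We maintain two invariants:

- $\mathrm{Safe}(e_k,X_k,Y_k)$ holds.
- If $k$ is live, the prefix has length $t_k$ and $X_k=\{p_k\}$, and we have selected an even $c_k$ with $(p_k,c_k,p_k)\in e_k$.

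Suppose that $k$ is opening. Then $\mathrm{Good}(e_k,X_{k-1}m_k,Y_k)$ holds, by the hypothesis of the lemma if $k=1$ and by the first invariant otherwise. If $k$ is not live, we output nothing. If $k$ is live, we take a winning move $p_k$ and an even $c_k$ with $(p_k,c_k,p_k)\in e_k$. We then extend the output to length $t_k$ so that the run reaches $p_k$.

Suppose that $k$ is not opening. By Lemma 3(b), $k$ is live iff $k-1$ is.

- If neither is live, we output nothing, and Lemma 3(c) preserves the invariant.
- If both are live, we put $c_k=c_{k-1}$ and take $p_k$ from Lemma 3(a). We extend the output by a word realizing $(p_{k-1},c_k,p_k)$ on the block. Lemma 3(c) gives $\mathrm{Safe}(e_k,p_{k-1}m_k,Y_k)$. Since $p_{k-1}m_k=p_ke_k$, the invariant follows from (1).

Whenever several states, priorities or output words qualify, we take the least in a fixed order, lexicographic for words.

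*Correctness.* Let $\alpha\in D$. By Ramsey's theorem, there is an infinite set of indices, all beyond the last opening one, on which $e_k$ is a constant $e$ and $r(\alpha[t_k,t_l))$ is a constant $h$ for $k<l$. Then $h$ is idempotent, $he=h$ and $e\in hM$.

Writing $e=ha$, we get $he=hha=e$, so $h=e$. By Lemma 1(b), these indices are live. Thus all large $k$ are live and not opening. The output is therefore infinite, and on all late blocks the largest priority is one fixed even number. We have defined a uniformizer $\varphi$.

*The guesser.* On input $\alpha|n$, run the same construction for as many stages as possible, with windows replaced by *$n$-windows*. These are the triples with $s'\le n$ that satisfy the two equations of a window, and for which $\alpha[t,n)$ is a prefix of a word in $E_e$. Consecutive $n$-windows still yield steps, so the construction is defined.

Every window is an $n$-window for all large $n$. Since $K_e$ is closed, any other triple is an $n$-window for only finitely many $n$. Hence, for each $k$, the first $k$ selected triples are correct for all large $n$. They determine the output of the first $k$ stages, so the guesses converge to $\varphi(\alpha)$.

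*Definability.* The predicates $r(\alpha[s,t))=m$ and $\alpha[t,\infty)\in K_e$ are MSO-definable. With finitely many set variables, mark the selected windows and label each $t_k$ with $e_k,X_k,Y_k$ and, when defined, $p_k,c_k$. The rules above determine each window, label and output segment from the preceding ones by MSO-definable conditions. A formula can therefore state that this unique labelling exists and produces the given output. ∎

For the converse, we show that an arbitrary guesser can be driven to a point where it no longer revises a given prefix, as long as the current promise is kept.

**Lemma 5.** Let $\varphi$ have a guesser, and let $x\in\Sigma^*$ satisfy $xE_e^\omega\subseteq D$. For every $n$ there is $u\in E_e$ such that $\alpha\mapsto\varphi(\alpha)|n$ is constant on $xuK_e\cap D$.

*Proof.* Suppose not. Let $g$ be the guesser, and let $g_n(y)$ be $g(y)$ truncated to at most $n$ letters.

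Take any $y\in xE_e$. Two points of $yK_e\cap D$ have different values of $\varphi(\cdot)|n$. The guesses converge on both, so one of them has a prefix $yz$ with $g_n(yz)\ne g_n(y)$. Extend $z$ to a word $u\in E_e$. Then $yu\in xE_e$, and we can repeat the argument from $yu$.

In the limit we obtain a word in $xE_e^\omega\subseteq D$ on which $g_n$ changes infinitely often. This contradicts the definition of a guesser. ∎

**Lemma 6.** If $R$ has a uniformizer $\varphi$ of Baire class one, then the system wins $\mathcal G$.

*Proof.* Say that $(w,v)\in\Sigma^+\times\Gamma^*$, with $|v|\le|w|$, *witnesses* the position $(e,X,Y)$ if:

- $r(w)e=r(w)$ and $Y=q_0r(w)$;
- $X$ is the set of states reachable on $w$ by outputs extending $v$, and $Xe=X$;
- $\varphi(\alpha)$ starts with $v$ for every $\alpha\in wK_e\cap D$.

Each first position $(e,q_0m,q_0m)$ is witnessed by $(w,\varepsilon)$ for any $w$ with $r(w)=m$. It suffices to show that every witnessed position is both Safe and Good. Assume this for all idempotents $f$ with $e<_Jf$, and let $(w,v)$ witness $(e,X,Y)$.

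*The position is Safe.* Let $(m,f)$ be a rising step from $e$, and let $r(u)=m$. By Lemma 2, $wuK_f\subseteq wK_e$. So $(wu,v)$ witnesses $(f,Xm,Ym)$, which is Good by induction. This argument applies to every witnessed position with idempotent $e$.

*The position is Good.* Only the live case remains. In that case $wE_e^\omega\subseteq D$ by Lemma 1(b). Choose any $u_1\in E_e$. Given $x_i=wu_1\cdots u_i$, use Lemma 5 to choose $u_{i+1}\in E_e$ such that the first $|x_i|$ letters of $\varphi$ are constant on $x_iu_{i+1}K_e\cap D$. Let $\alpha=wu_1u_2\cdots$ and $\beta=\varphi(\alpha)$.

By Lemma 1(a), the run on $(\alpha,\beta)$ is in a state $p\in\mathrm{Acc}(e)$ at the end of some $x_i$. Since $\beta$ extends $v$, the run is in $X$ at the end of $w$. Hence $p\in Xe=X$.

Let $v'$ be the prefix of $\beta$ of length $|x_i|$. The word $\alpha$ lies in $x_{i+1}K_e\cap D$, so $\varphi$ starts with $v'$ on this whole set. Thus $(x_{i+1},v')$ witnesses $(e,pe,Y)$, and this position is Safe by the previous paragraph. By (1), $\mathrm{Safe}(e,\{p\},Y)$ holds, so $p$ is a winning move. ∎

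Lemmas 4 and 6 give the correctness of the abstraction.

**Theorem 1.** The following are equivalent.

1. $R$ has a uniformizer of Baire class one.
2. The system wins $\mathcal G$.
3. $R$ has an MSO-definable uniformizer with a computable guesser.

In particular, the existence of a uniformizer of Baire class one is decidable.

## 4 An Efficient Algorithm for the Abstraction

The game $\mathcal G$ can have exponentially many positions. We now show that its plays are short, so it can be solved without being constructed.

### 4.1 Chains of Promises

Jecker [11] proved a sharp bound on chains of idempotent Boolean matrices. A weaker bound suffices here, and we include a proof.

**Lemma 7.** Let $N=|Q|\cdot d$. Every chain of idempotents $e_1<_J\dots<_Je_\ell$ satisfies $\ell\le(N+1)(N^2+1)$.

*Proof.* We first replace the chain by a nested one. Put $f_\ell=e_\ell$. Suppose that $f_{i+1}$ is an idempotent $J$-equivalent to $e_{i+1}$. Write $e_i=af_{i+1}b$ and put

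$$f_i=f_{i+1}\,b\,e_i\,a\,f_{i+1}.$$

Then $f_i$ is idempotent and $af_ib=e_i$, so $f_i$ is $J$-equivalent to $e_i$. Moreover, $f_i=f_{i+1}f_if_{i+1}$ and $f_i\ne f_{i+1}$.

Next, represent a reaction $m$ by the binary relation on $Q\times\{0,\dots,d-1\}$ that contains $((p,j),(q,\max(j,c)))$ for all $(p,c,q)\in m$ and all $j$. This representation is injective and preserves products. We may therefore treat the $f_i$ as relations on $N$ points.

Let $h$ be an idempotent relation. It is transitive. Call a point $y$ *$h$-recurrent* if $(y,y)\in h$. Since $h=h^{N+2}$, the pigeonhole principle shows that for every $(x,z)\in h$ there is an $h$-recurrent $y$ with $(x,y),(y,z)\in h$. An *$h$-class* is a maximal set of mutually related recurrent points. Let $\kappa(h)\le N$ be the number of classes.

Consider distinct idempotent relations with $e=fef$, so that $ef=fe=e$. Let $x$ be $e$-recurrent. From $(x,x)\in efe$ we obtain an $f$-recurrent $y$ with $(x,y),(y,x)\in e$. The same then holds for every point in the $f$-class of $y$. So each $e$-class contains an $f$-class, and $\kappa(e)\le\kappa(f)$.

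If $\kappa(e)=\kappa(f)$, then every $f$-recurrent point is $e$-recurrent. Each pair in $f$ passes through such a point and hence lies in $fef=e$. Thus $f\subsetneq e$.

Consequently, from $f_{i+1}$ to $f_i$, either $\kappa$ decreases, or $\kappa$ is unchanged and the relation grows. The bound follows. ∎

### 4.2 A Depth-First Algorithm

Alg. 1 evaluates the game recursively. It is called on every first position, and the answer is positive iff all these calls return true.

```
Alg. 1: Good(e, X, Y)
1  if Y ∩ Acc(e) = ∅ then Options ← {X}
2  else Options ← { {p} : p ∈ X ∩ Acc(e) }
3  for Z ∈ Options do
4      if Good(f, Zm, Ym) for every rising step (m, f) from e
5          then return true
6  return false
```

**Theorem 2.** Deciding whether a specification has a uniformizer of Baire class one is PSPACE-complete. Hardness holds even when $D=\Sigma^\omega$.

*Proof.* For the upper bound, note that a reaction has polynomial size, so line 4 can enumerate all pairs of reactions in polynomial space. Testing validity, testing $e\in mM$ and testing $f\le_Je$ each amount to guessing one or two words letter by letter while storing only their reactions. By Savitch's theorem, these tests and their negations need only polynomial space. By Lemma 7, the recursion has polynomial depth. Correctness follows from Theorem 1.

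For the lower bound, we reduce from universality of nondeterministic finite automata, which is PSPACE-complete [14]. Let $\mathcal N$ have a nonempty alphabet $\Delta$ and one initial state. The input letters are those of $\Delta\cup\{\#\}$. The output letters are the states of $\mathcal N$ and two claims, $\mathsf{inf}$ and $\mathsf{fin}$.

A pair $(\alpha,\beta)$ is in $R$ if $\alpha$ contains no $\#$. If $\alpha=w\#\gamma$ with $w\in\Delta^*$, the pair is in $R$ iff one of the following holds:

- $\beta$ lists, along $w$, the successive states of an accepting run of $\mathcal N$ on $w$;
- $\beta(|w|)$ is a correct claim about whether $\#$ occurs infinitely or finitely often in $\alpha$.

This relation has full domain and a deterministic parity automaton of polynomial size.

If $\mathcal N$ is universal, a guesser repeats a fixed letter until the first $\#$ appears. It then replaces the beginning of its guess by an accepting run.

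Suppose instead that $\mathcal N$ rejects $w$, and that some uniformizer has a guesser. Starting from $w\#$, append letters of $\Delta$ until the guess at position $|w|$ is $\mathsf{fin}$. Then append copies of $\#$ until it is $\mathsf{inf}$, and repeat. Each phase ends, since otherwise the guesser would fail on the resulting input. We obtain an input on which the guess does not converge, a contradiction. ∎

## 5 The Remaining Classes and Richer Theories

### 5.1 Finitely Many Revisions in Total

Call $(w,e)$ a *live pair* if $r(w)e=r(w)$, the word $w$ is nonempty, and $q_0r(w)$ meets $\mathrm{Acc}(e)$. By (F1) and Lemma 1,

$$D=\bigcup\{\,wE_e^\omega\mid (w,e)\text{ is a live pair}\,\}. \tag{2}$$

We show that a piecewise continuous system needs only one promise. After that promise, it must work without revisions. The game in the next proof adapts the two-block construction of [7,8,13].

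**Lemma 8.** Let $(w,e)$ be a live pair. Whether $R$ has a continuous uniformizer on $wK_e\cap D$ depends only on $r(w)$ and $e$, and can be decided from them in exponential time.

*Proof.* Consider a game in which the environment spells a word $\gamma\in K_e$ letter by letter. The arena stores the reaction of the part of $\gamma$ read so far, which suffices to enforce $\gamma\in K_e$. It also stores a state $q$ and the reactions $m_1,m_2$ of two pending input blocks. Initially $(q,m_1,m_2)=(q_0,r(w),1)$.

After each letter $a$, the reaction $m_2$ becomes $m_2r(a)$. The system then either waits or *commits* to a choice $(q,c,q')\in m_1$. A commitment replaces $(q,m_1,m_2)$ by $(q',m_2,1)$. The system wins if $w\gamma\notin D$, or if it commits infinitely often and the largest recurring $c$ is even.

A winning strategy gives a continuous uniformizer on $wK_e\cap D$: realize each commitment by an output word.

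Conversely, let $\varphi$ be a continuous uniformizer on $wK_e\cap D$. The system waits until the points of this set that extend the input read all have the same output up to the end of the first pending block. If there is such a point, it commits to the choice realized by that output. When $w\gamma\in D$, continuity makes every wait finite, and the commitments follow the accepting run on $(w\gamma,\varphi(w\gamma))$.

The condition $w\gamma\in D$ is recognized by the nondeterministic parity automaton obtained by projecting away the outputs and starting from $q_0r(w)$. So the game depends only on $r(w)$ and $e$.

Determinization gives exponentially many states and polynomially many priorities. The product is a Muller game with an exponential arena and polynomially many colours. Latest appearance records turn it into a parity game of exponential size with polynomially many priorities, which can be solved in exponential time [18]. ∎

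**Theorem 3.** $R$ has a piecewise continuous uniformizer iff it has a continuous uniformizer on $wK_e\cap D$ for every live pair $(w,e)$. Deciding this is EXPTIME-complete.

*Proof.* Suppose that the continuous uniformizers exist. Enumerate the sets $wK_e$ of live pairs as $C_0,C_1,\dots$. By (2), they cover $D$. On $C_k\setminus(C_0\cup\dots\cup C_{k-1})$, use the uniformizer for $C_k$. Each such difference is a countable union of closed sets, so the resulting function is piecewise continuous.

Conversely, let closed sets $C_0,C_1,\dots$ witness that a uniformizer is piecewise continuous, and let $(w,e)$ be a live pair. We claim that $wuK_e\subseteq C_k$ for some $u\in E_e$ and some $k$.

Otherwise, for every $y\in wE_e$ and every $k$, some point of $yK_e$ lies outside $C_k$. Since $C_k$ is closed, that point has a prefix $yz$ with no extension in $C_k$. Extend $z$ to a word in $E_e$, and repeat for $k=0,1,\dots$. This yields a point of $wE_e^\omega\subseteq D$ outside every $C_k$, which is impossible.

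So there is a continuous uniformizer on $wuK_e\cap D$. Since $r(wu)=r(w)$, Lemma 8 gives one on $wK_e\cap D$. There are exponentially many pairs $(r(w),e)$, so Lemma 8 also gives the upper bound.

For the lower bound, we use a result of Klein and Zimmermann [13]. Given a deterministic safety automaton for a relation $S$, it is EXPTIME-hard to decide whether some continuous $\psi:\Sigma^\omega\to\Gamma^\omega$ has its graph contained in $S$.

Add an input letter $\#$ and output letters $\mathsf{inf},\mathsf{fin}$. Let $R$ accept a pair in either of two cases:

- The first output letter is a correct claim about whether $\#$ occurs infinitely often.
- All output letters are in $\Gamma$, and the safety automaton, restarted after each $\#$, never enters an unsafe state.

This relation has full domain and an automaton of polynomial size. If $\psi$ exists, apply it to each maximal $\#$-free segment, padding finite segments with a fixed letter and truncating the result. With a fixed output at each $\#$, this gives a continuous uniformizer of $R$.

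Conversely, by the Baire category theorem, a piecewise continuous uniformizer $\varphi$ of $R$ is continuous on the set of all extensions of some finite word $x$. Lengthening $x$, we may assume that the first output letter is constant on this set. It cannot be a claim, since $x$ has extensions of both kinds. Deleting the first $|x|+1$ letters of $\varphi(x\#\gamma)$, for $\gamma\in\Sigma^\omega$, now defines the required $\psi(\gamma)$. ∎

### 5.2 Level Three and Above

The existence of a uniformizer in $\Lambda_{1,3}$ follows from [17]. The same factorizations give the stronger statement needed to complete the classification.

**Proposition 1.** Every specification has a uniformizer that belongs to $\Lambda_{i,j}$ for all $j\ge3$ and $i\le j$.

*Proof.* Let $G_e$ be the set of infinite words with infinitely many prefixes in $E_e$ that are immediately followed by another word of $E_e$. This is a $\mathbf\Pi^0_2$ set containing $E_e^\omega$.

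For $\gamma\in G_e$, search successively for prefixes $x_kz_k$ with $x_k,z_k\in E_e$ and $|x_{k+1}|\ge|x_kz_k|$, always taking the first one found. Write $x_{k+1}=x_ky_k$. The word $y_k$ starts with $z_k$, so

$$r(y_k)=e\,r(y_k)=r(x_{k+1})=e.$$

Thus $\gamma=x_1y_1y_2\cdots$ is a factorization over $E_e$ that depends continuously on $\gamma\in G_e$. For a live pair $(w,e)$, the proof of Lemma 1(b) now gives a continuous uniformizer on $wG_e$.

By (2), these countably many sets cover $D$. Use, for each input, the first set that contains it. The resulting function is continuous on each part of a countable partition into $\mathbf\Delta^0_3$ sets. For $j\ge3$, preimages of $\mathbf\Sigma^0_j$ sets are therefore $\mathbf\Sigma^0_j$. ∎

**Theorem 4.** Given a specification and $1\le i\le j$, it is decidable whether it has a uniformizer in $\Lambda_{i,j}$.

*Proof.* The case $(1,1)$ is due to Filiot and Winter [7]. The case $(1,2)$ is Theorem 2. The case $(2,2)$ is Theorem 3, by [10]. All other cases follow from Proposition 1. ∎

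### 5.3 Specifications Modulo Theories

Now let the specification be an LTL formula over first-order literals in input variables $\bar x$ and output variables $\bar y$, as in [16]. The literals are evaluated at a single time step in a fixed structure. Input and output letters are valuations, and the possibly infinite alphabets carry the discrete topology.

**Corollary 1.** If the ∃\*∀\* theory of the structure is decidable, then it is decidable whether such a specification has a uniformizer with a guesser, and whether it has a piecewise continuous uniformizer.

*Proof.* Let $\Gamma$ be the set of truth assignments to the literals. For an input valuation $\bar x$, let $\rho(\bar x)\subseteq\Gamma$ be the set of assignments achieved by some $\bar y$. The finite range $\Sigma$ of $\rho$ can be computed with ∃\*∀\* queries [16]. Let $R$ contain $(\alpha,\beta)\in\Sigma^\omega\times\Gamma^\omega$ iff $\beta(n)\in\alpha(n)$ for all $n$ and $\beta$ satisfies the formula. This relation is effectively ω-regular.

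Given a uniformizer of $R$, apply $\rho$ to each input letter, and realize each output assignment by a fixed suitable valuation. Conversely, given a uniformizer of the original specification, replace each letter of $\Sigma$ by a fixed representative valuation, and record the truth values of the literals.

Both translations work letter by letter and respect the domains. They therefore preserve guessers and piecewise continuity. Theorems 2 and 3 apply to $R$. ∎

## 6 Related Work and Conclusions

**Related work.** The scheme of choices, reactions, validity tests and an equi-realizable finite game comes from Rodríguez and Sánchez [16]. Filiot, Joseph, Pérez and Sunny [6] give a related reduction for symbolic games. In both works, the system answers each input at once and irrevocably. Here a reaction describes a whole block, and the possibility of revision is captured by restricting the sequences of reactions.

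Summarizing finite words by their possible runs goes back to Büchi [2]. Such summaries underlie the results on lookahead in [7,8,13], which are the closest to ours. Those works concern continuous functions, and Lemma 8 adapts their construction. Our game $\mathcal G$ differs from theirs in having promises and plays of polynomial length. This is why the more permissive problem has the lower complexity bound.

Cagnard and Simonnet [4] prove an automata-theoretic form of Baire's characterization of class one for ω-rational functions. In comparison, we quantify over all uniformizers of a relation, including those that no automaton defines.

Duparc's eraser game [5] and Kiss's game [19] characterize Baire class one functions in general. Both have infinite arenas and give no algorithm by themselves. Lemma 5 is the classical diagonal argument behind Baire's theorem, restricted to the sets $K_e$. The algebra in Lemma 3 is the standard theory of Green's relations [15], and Lemma 7 is a weak form of Jecker's bound [11].

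**Conclusion.** Uniformization of ω-regular relations is decidable at every finite Borel level. For deterministic parity automata, the Baire class one case is PSPACE-complete and the piecewise continuous case is EXPTIME-complete. Whenever a uniformizer of Baire class one exists, there is one that is MSO-definable and computable in the limit.

For specifications given by LTL formulas or nondeterministic automata, determinization yields decidability, but we do not prove matching lower bounds. Another question left open is how many revisions of each output letter an optimal system needs.
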